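\documentclass[10pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ham}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathbf d_{1,-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Degenerate Mean Field Games in Hilbert Spaces:\\ A Short Proof of Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
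\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of \'Swi\k{e}ch and Wessels for degenerate second order mean field game (MFG) systems in a Hilbert space. It rests on one elementary lemma: after inf-convolution and mollification, an expected cost becomes a smooth approximate supersolution of the Kolmogorov equation. Integrating these supersolutions gives uniqueness for the linear Fokker--Planck equation. Using them as viscosity test functions gives a representation formula for the Hamilton--Jacobi--Bellman (HJB) equation. Schauder's theorem and the Lasry--Lions argument then apply directly. No approximating equations and no second derivative estimates for the Kolmogorov equation are needed, and the diffusion coefficient is only required to be bounded and Lipschitz.
\end{abstract}

{\small
\noindent\textit{Mathematics Subject Classification (2020):} 35Q89, 35Q84, 35R15, 49L25, 60H15.

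\noindent\textit{Keywords:} mean field games, Fokker--Planck equation, viscosity solutions, Hilbert spaces, inf-convolution.}

\section{Introduction}

This paper concerns the MFG system
\begin{align}
\partial_t v+Lv-\Ham(x,Dv,m(t))&=0, & v(T,\cdot)&=G(\cdot,m(T)),\label{HJB}\tag{HJB}\\
\partial_t m-L^*m-\operatorname{div}\big(\Ham_p(x,Dv,m(t))\,m\big)&=0, & m(0)&=m_0,\label{FP}\tag{FP}
\end{align}
on a real separable Hilbert space $H$. The unknowns are a function $v$ on $[0,T]\times H$ and a curve $m$ of probability measures on $H$. Formally,
\[
L\phi(x)=\langle Ax,D\phi(x)\rangle+\tfrac12\Tr[\sigma(x)\sigma^*(x)D^2\phi(x)],
\]
where $A$ is unbounded and $\sigma$ may degenerate or vanish.

\'Swi\k{e}ch and Wessels \cite[Theorems 4.5 and 5.2]{SW} showed that this system has a solution, and only one under the Lasry--Lions monotonicity condition. They read \eqref{HJB} in the viscosity sense and assume that, for given $m$, its solution is $C^{1,1}$ with respect to a weaker norm $\|\cdot\|_{-1}$. The obstacle is a shortage of test functions. Since $L$ does not regularize, neither $v$ nor the solutions of the equation adjoint to \eqref{FP} can be inserted into the weak formulation of \eqref{FP}. We give a simpler way around this obstacle and recover both results in full, as Theorems \ref{th:existence} and \ref{th:uniqueness}.

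Mean field games originate in \cite{HMC,LL}. The scheme of a fixed point for existence and monotonicity for uniqueness is due to Lasry and Lions; see \cite{CP} for an exposition. In Hilbert spaces, linear-quadratic games are treated for example in \cite{FGG,LF}. Federico, Gozzi and \'Swi\k{e}ch \cite{FeGS} carried out the Lasry--Lions scheme for nonlinear systems whose transition semigroup is smoothing. Sections \ref{sec:existence} and \ref{sec:uniqueness} follow that scheme as adapted in \cite{FeGS,SW}. In particular, the compact set of curves and the final distinction of three cases come from these papers.

Two general methods give uniqueness for degenerate linear Fokker--Planck equations. The first tests against solutions of approximate adjoint equations. It is used in \cite{SW}, and in \cite{BDRS} for smooth diffusion matrices whose entries each depend on finitely many coordinates. The second lifts a solution to path space by a superposition principle; see \cite{Fig} for $\R^d$, \cite[Section 7.1]{Tre} for $\R^\infty$, and \cite{Die} for a restricted version in Hilbert spaces. We use a one-sided form of the first method and no superposition principle.

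Here is the idea. Since $m$ is nonnegative, approximate \emph{super}solutions of the adjoint equation suffice. Let $U$ be the expected cost, with running cost $f$, of the diffusion with drift $b$ and noise coefficient $\sigma$. Let $u$ be an inf-convolution of $U$ at scale $\eps$. By comparing the diffusion with a process having \emph{constant} coefficients $\alpha,\beta$ and the same noise, we obtain an integrated form of
\begin{equation}\label{eq:idea}
\partial_tu+\langle\alpha,Du\rangle+\tfrac12\Tr[\beta\beta^*D^2u]+f\le \kappa\|\alpha-b\|_{-1}+\kappa\eps^{-1}\|\beta-\sigma\|_{-1}^2\qquad\text{for all }\alpha,\beta .
\end{equation}
The left-hand side has constant coefficients, so it commutes with mollification on a finite dimensional subspace. The right-hand side contains no derivative of $u$, so no derivative has to be estimated. After mollifying, we choose $\alpha$ and $\beta$ at each point to be the projections of $b$ and $\sigma$. This is Lemma \ref{lem:key}. It yields both uniqueness for the linear Fokker--Planck equation (Theorem \ref{th:FP}) and a substitute for It\^o's formula for $v$ (Proposition \ref{prop:rep}).

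The ingredients of the lemma have a long history. Inf-convolution of supersolutions goes back to \cite{JLS}, and Ishii \cite{Ish} used such regularizations to relate viscosity and distribution solutions. Strengthening an inequality so that it survives mollification is the principle of Krylov's shaking of the coefficients \cite{Kry}, and \eqref{eq:idea} can be viewed as a penalized variant of it. Smooth subsolutions are paired with measures in \cite{FV}. Identifying a viscosity solution through regular approximations of a value function is an idea of Lions \cite{Lio}. Couplings are used to prove comparison principles in \cite{DFKN}.

We close with a comparison with the proof in \cite{SW}, the only earlier proof known to us. There, the adjoint equation and \eqref{HJB} are each replaced by a two-parameter family of Yosida--Galerkin equations. Their viscosity solutions must be shown to converge and to satisfy the equations almost everywhere, and are then mollified. For the adjoint equation this requires uniform $C^{1,1}$ estimates based on \cite{dFSW}. These in turn require a smoothing of the drift, a regularization of the source term, and a $C^{1,1}$-type condition on $\sigma$. None of these steps occurs below, and two hypotheses disappear with them. First, we assume $C^{1,1}$ bounds only for \eqref{HJB} itself and not for its approximations. Second, $\sigma$ need not be differentiable. (The condition on $D\sigma$ is a hypothesis of \cite[Theorem 3.9]{SW}. It is not listed in \cite[Theorems 4.5 and 5.2]{SW}, whose proofs use that theorem. Our argument shows that they hold as stated.) Once the assumptions are formulated, we use from viscosity theory only the definition of a solution.

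\section{Notation and Assumptions}\label{sec:notation}

The setting is that of \cite{SW}. The inner product and norm of $H$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We fix a compact, self-adjoint, strictly positive operator $B$ on $H$ and a second real separable Hilbert space $\Xi$.

\begin{itemize}
\item $H_{-1}$ is the completion of $H$ for the inner product $\langle x,y\rangle_{-1}=\langle Bx,y\rangle$. Closed balls of $H$ are compact in $H_{-1}$. For a Hilbert--Schmidt operator $\beta\in L_2(\Xi,H)$, we write $\|\beta\|$ and $\|\beta\|_{-1}$ for its norms in $L_2(\Xi,H)$ and $L_2(\Xi,H_{-1})$.

\item $(e_k)$ is an orthonormal basis of $H$ with $Be_k=\lambda_ke_k$ and $\lambda_k$ nonincreasing. $P_N$ is the projection onto $H_N=\operatorname{span}\{e_1,\dots,e_N\}$. It is orthogonal in both $H$ and $H_{-1}$.

\item $\mathcal P_q(H)$ is the set of Borel probability measures on $H$ with finite $q$-th moment. We also regard them as measures on $H_{-1}$, and $\dist$ is the $1$-Wasserstein distance of $H_{-1}$. The set $S$ consists of the $\dist$-continuous curves $m:[0,T]\to\mathcal P_1(H)$ with $\sup_t\int_H\|x\|\,m(t,\dd x)<\infty$.

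\item $C^{1,1}_b(H_{-1})$ is the space of bounded functions on $H_{-1}$ with bounded Lipschitz Fr\'echet derivative. Its norm is the sum of the two bounds and the Lipschitz constant. The symbol $D$ always denotes the gradient in $H$.

\item $\mathcal D_T$ is the set of $\varphi\in C^{1,2}([0,T]\times H)$ for which $\varphi,\partial_t\varphi,D\varphi,D^2\varphi$ and $A^*D\varphi$ are bounded and continuous. For such $\varphi$ we put $L_0\varphi=\langle x,A^*D\varphi\rangle+\frac12\Tr[\sigma\sigma^*D^2\varphi]$. We call $\varphi$ \emph{cylindrical} if $\varphi(t,x)=\phi(t,P_Nx)$ for some $N$ and some $\phi\in C_b^\infty(\R\times H_N)$.

\item A function on $[0,T]\times H$ with values in $\R$ or in $(H,\|\cdot\|)$ is \emph{admissible} if it is bounded, continuous, and Lipschitz in $x$ with respect to $\|\cdot\|_{-1}$, uniformly in $t$.
\end{itemize}

As in \cite{SW}, viscosity solutions of \eqref{HJB} are bounded $B$-continuous viscosity solutions in the sense of \cite[Definition 3.35]{FGS}. We need only the following part of the definition. A viscosity solution $v$ is bounded and weakly sequentially continuous on $[0,T]\times H$, and it satisfies the terminal condition. Moreover, let $\psi=\varphi+\delta\|x\|^2+\eps/t$ with $\varphi$ cylindrical and $\delta,\eps>0$. If, for either sign, $\pm v-\psi$ has a maximum at $(t,x)\in(0,T)\times H$, then at that point
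\begin{equation}\label{eq:visc}
\partial_t\varphi-\eps t^{-2}+L_0\varphi+\delta\|\sigma(x)\|^2\ge\pm\Ham(x,\pm D\psi,m(t)).
\end{equation}

\begin{assumption}\label{ass:main}
There are constants $c_0,C,M\ge0$ for which the following hold, for all $x,y,p,q\in H$ and $\mu,\nu\in\mathcal P_1(H)$.
\begin{enumerate}[label=(A\arabic*)]
\item $A$ is densely defined and maximal dissipative, $A^*B^{1/2}$ is bounded on $H$, and $-A^*B+c_0B\ge0$.
\item $\Ham(\cdot,0,\cdot)$ is bounded, and
\[
|\Ham(x,p,\mu)-\Ham(y,q,\nu)|\le C\big(\|x-y\|_{-1}+\dist(\mu,\nu)\big)(1+\|p\|+\|q\|)+C\|p-q\|.
\]
\item The Fr\'echet derivative $\Ham_p$ exists, is bounded when $p$ ranges over a bounded set, and satisfies
\[
\|\Ham_p(x,p,\mu)-\Ham_p(y,q,\nu)\|\le C\big(\|x-y\|_{-1}+\|p-q\|+\dist(\mu,\nu)\big).
\]
\item $\sigma:H\to L_2(\Xi,H)$ is bounded, and $\|\sigma(x)-\sigma(y)\|\le C\|x-y\|_{-1}$.
\item $\|G(\cdot,\mu)\|_{C^{1,1}_b(H_{-1})}\le C$, and on bounded subsets of $H\times\mathcal P_1(H)$ the function $G$ is uniformly continuous with respect to $\|\cdot\|_{-1}$ and $\dist$.
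\item For all $m\in S$ and $t\in[0,T]$, the unique viscosity solution $v^m$ of \eqref{HJB} satisfies $\|v^m(t,\cdot)\|_{C^{1,1}_b(H_{-1})}\le M$.
\end{enumerate}
\end{assumption}

\begin{remark}
Conditions (A1)--(A5) are those of \cite[Assumption 2.1]{SW}. They imply that \eqref{HJB} has exactly one bounded viscosity solution for each $m\in S$ \cite[Theorems 3.50 and 3.86]{FGS}. Here, as in \cite{SW}, this fact is what gives (A6) its meaning. Our (A6) is the part of the corresponding condition in \cite{SW} that concerns \eqref{HJB} itself. As in \cite[Section 4]{SW}, its constant does not depend on $m$.
\end{remark}

From now on Assumption \ref{ass:main} is in force and $m_0\in\mathcal P_2(H)$. By (A1), $H_N\subset\mathcal D(A^*)$, so cylindrical functions belong to $\mathcal D_T$. Also $\|Ax\|_{-1}\le\|A^*B^{1/2}\|\,\|x\|$ on $\mathcal D(A)$. Hence $A$ extends to a bounded operator from $H$ to $H_{-1}$, and
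\begin{equation}\label{eq:A}
\langle Ax,y\rangle_{-1}=\langle x,A^*By\rangle,\qquad \langle Ax,x\rangle_{-1}\le c_0\|x\|_{-1}^2,\qquad x,y\in H.
\end{equation}
For $r>0$ let
\[
\Gamma_r=\{p\in H:\ \langle p,y\rangle\le r\|y\|_{-1}\text{ for all }y\in H\}.
\]
This set contains every gradient of a function that is $r$-Lipschitz for $\|\cdot\|_{-1}$. It is \emph{compact in $H$}. Indeed, it is closed, and the choices $y=p$ and $y=p-P_Np$ give $\|p\|\le r\lambda_1^{1/2}$ and $\|p-P_Np\|\le r\lambda_{N+1}^{1/2}$. Finally, for $m\in S$ we put
\[
h^m(t,x)=\Ham(x,Dv^m(t,x),m(t)),\qquad w^m(t,x)=\Ham_p(x,Dv^m(t,x),m(t)).
\]

\begin{lemma}\label{lem:grad}
\begin{enumerate}[label=(\roman*)]
\item If $\|\phi_k\|_{C^{1,1}_b(H_{-1})}\le M$ and $\phi_k\to\phi$ pointwise on $H$, then $D\phi_k(x)\to D\phi(x)$ in $H$ for each $x\in H$.
\item The functions $Dv^m$, $h^m$ and $w^m$ are admissible, with bounds and Lipschitz constants independent of $m\in S$.
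\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $D\phi_k(x)$ lie in the compact set $\Gamma_M$. Passing to the limit in $|\phi_k(x+y)-\phi_k(x)-\langle D\phi_k(x),y\rangle|\le M\|y\|_{-1}^2$ shows that each of their cluster points equals $D\phi(x)$.

(ii) By (A6), $Dv^m$ is bounded and $\|\cdot\|_{-1}$-Lipschitz in $x$, both with constant $M\lambda_1^{1/2}$. By (i) it is continuous in $t$. Now use (A2) and (A3).
\end{proof}

\section{The Linear Fokker--Planck Equation: Smooth Supersolutions}\label{sec:linear}

Fix an admissible $w:[0,T]\times H\to H$ and consider
\begin{equation}\label{eq:LFP}
\partial_tm-L^*m-\operatorname{div}(w\,m)=0,\qquad m(0)=m_0.
\end{equation}
For $\varphi\in\mathcal D_T$ we abbreviate $\mathcal K\varphi=\partial_t\varphi+L_0\varphi-\langle w,D\varphi\rangle$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:LFP} is a measurable family $(m(t))_{t\in[0,T]}$ of finite nonnegative Borel measures on $H$ such that $\int_0^T\!\int_H(1+\|x\|)\,m(t,\dd x)\dd t<\infty$ and
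\begin{equation}\label{eq:weak}
\int_H\varphi(t,x)\,m(t,\dd x)-\int_H\varphi(0,x)\,m_0(\dd x)=\int_0^t\!\!\int_H\mathcal K\varphi(s,x)\,m(s,\dd x)\dd s
\end{equation}
for all $t\in[0,T]$ and $\varphi\in\mathcal D_T$.
\end{definition}

The choice $\varphi=1$ shows that each $m(t)$ is a probability measure.

\subsection{Existence}

This subsection collects standard facts. To leave room for a mollification in time, we extend admissible functions to $t\in[-1,0)$ by their values at $t=0$. We take a filtered probability space with time starting at $-1$. It carries a cylindrical Wiener process $W$ on $\Xi$ and an $\mathcal F_0$-measurable random variable $\xi_0$ with law $m_0$. For $t\in[-1,T]$ and $\xi\in L^2(\Omega,\mathcal F_t;H)$, the equation
\begin{equation}\label{eq:SDE}
\dd X(s)=b(s,X(s))\,\dd s+\sigma(X(s))\,\dd W(s),\quad X(t)=\xi,\qquad\text{where } b(s,x)=Ax-w(s,x),
\end{equation}
has a unique mild solution $X^{t,\xi}$ in $H$. The solutions have the Markov property. They satisfy \eqref{eq:SDE} when tested against any $\zeta\in\mathcal D(A^*)$, with $\langle AX,\zeta\rangle$ read as $\langle X,A^*\zeta\rangle$. See \cite[Chapters 6, 7 and 9]{DPZ}.

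The map $b:[-1,T]\times H\to H_{-1}$ is continuous and grows at most linearly. Taking $\zeta=By$ and using \eqref{eq:A}, we see that \eqref{eq:SDE} holds as an ordinary It\^o equation in $H_{-1}$. By \eqref{eq:A} and (A4),
\begin{equation}\label{eq:mono}
\langle x-y,b(t,x)-b(t,y)\rangle_{-1}+\|\sigma(x)-\sigma(y)\|_{-1}^2\le c\|x-y\|_{-1}^2,\qquad x,y\in H,
\end{equation}
where $c\ge0$ depends on $w$ only through its Lipschitz constant.

\begin{lemma}\label{lem:SDE}
Let $X=X^{t,\xi}$ and $r,s\in[t,T]$.
\begin{enumerate}[label=(\roman*)]
\item $\E\|X(s)\|^2\le C$ and $\E\|X(s)-X(r)\|_{-1}\le C|s-r|^{1/2}$, where $C$ depends on $\xi$ and $w$ only through bounds for $\E\|\xi\|^2$ and $\|w\|_\infty$.
\item Let $X'$ solve \eqref{eq:SDE} with $\xi'$ and an admissible $w'$ in place of $\xi$ and $w$. Then, with $C=C(c,T,B)$,
\[
\E\|X(s)-X'(s)\|_{-1}^2\le C\,\E\Big[\|\xi-\xi'\|_{-1}^2+\int_t^T\|(w-w')(r,X'(r))\|^2\dd r\Big].
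\]
\item The laws $\mathcal L(X^{0,\xi_0}(s))$, $s\in[0,T]$, form a weak solution of \eqref{eq:LFP} that belongs to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from the mild formulation, because $\|\mathrm e^{sA}\|\le1$ and $w,\sigma$ are bounded. The second follows from the first and from the equation in $H_{-1}$.

(ii) Apply It\^o's formula to $\|X-X'\|_{-1}^2$, then \eqref{eq:mono} and Gronwall's lemma.

(iii) This is Dynkin's formula. The contractions $J_n=n(n-A)^{-1}$ converge strongly to the identity, and $\dd J_nX=(AJ_nX-J_nw)\,\dd s+J_n\sigma\,\dd W$ in $H$. Apply It\^o's formula to $\varphi(s,J_nX(s))$, move $A$ onto $D\varphi$, and take expectations. Dominated convergence gives \eqref{eq:weak}. The curve lies in $S$ by (i).
\end{proof}

\subsection{Uniqueness}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
Let $\tau\in(0,T]$, let $f(t,x)$ and $g(x)$ be real admissible functions, and put
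\begin{equation}\label{eq:U}
U(t,x)=\E\Big[g(X^{t,x}(\tau))+\int_t^\tau f(s,X^{t,x}(s))\,\dd s\Big].
\end{equation}
Then $U$ is bounded and continuous, and there is $\kappa>0$ with the following property. For every $\eps>0$ there are uniformly bounded cylindrical functions $\varphi_N$, $N\ge1$, which are $\kappa$-Lipschitz in $x$ for $\|\cdot\|_{-1}$ and satisfy
\begin{equation}\label{eq:key}
|\varphi_N-U|\le\kappa\eps+r_N,\qquad \mathcal K\varphi_N+f\le r_N\qquad\text{on }[0,\tau]\times H.
\end{equation}
Here $0\le r_N(t,x)\le C_\eps(1+\|x\|)$, and $r_N\to0$ uniformly on compact subsets of $[0,\tau]\times H$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Inf-convolution.} The function $U$ is bounded on $[-1,\tau]\times H$. By Lemma \ref{lem:SDE}(ii), the functions $U(t,\cdot)$ and $f(t,\cdot)$ have a common Lipschitz constant $K>0$ for $\|\cdot\|_{-1}$. The Markov property gives
\begin{equation}\label{eq:Markov}
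U(t,y)=\E\Big[U(s,X^{t,y}(s))+\int_t^sf(r,X^{t,y}(r))\,\dd r\Big],\qquad -1\le t\le s\le\tau.
\end{equation}
Together with Lemma \ref{lem:SDE}(i), this shows that $U$ is continuous. Let
\[
\chi(z)=(\eps^2+\|z\|_{-1}^2)^{1/2},\qquad k(t)=K\mathrm e^{(c+1)(\tau-t)},\qquad\kappa=k(-1),
\]
and define on $[-1,\tau]\times H$
\[
u(t,z)=\inf_{y\in H}\big\{U(t,y)+k(t)\chi(z-y)\big\}.
\]
This function is upper semicontinuous, hence Borel, and it is $\kappa$-Lipschitz in $z$ for $\|\cdot\|_{-1}$. Using $k\ge K$ for the lower bound and $y=z$ for the upper bound, we get
\begin{equation}\label{eq:sandwich}
U\le u\le U+\kappa\eps.
\end{equation}

\textbf{Step 2: An inequality with constant coefficients.} Fix $\alpha\in H$ and $\beta\in L_2(\Xi,H)$. Let $Y_s$ be Gaussian with mean $s\alpha$ and covariance $s\beta\beta^*$, and put
\[
\ell(t,z)=\kappa\|\alpha-b(t,z)\|_{-1}+\kappa\eps^{-1}\|\beta-\sigma(z)\|_{-1}^2-f(t,z).
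\]
We claim that for $z\in H$ and $-1\le t\le t+\theta\le\tau$,
\begin{equation}\label{eq:const}
\E\,u(t+\theta,z+Y_\theta)-u(t,z)\le\int_0^\theta\E\,\ell(t+s,z+Y_s)\,\dd s.
\end{equation}
Take $y\in H$ and let $X=X^{t,y}$, $Z(s)=z+(s-t)\alpha+\beta(W(s)-W(t))$ and $\Delta=Z-X$. In the space $H_{-1}$, the gradient of $\chi$ at $\Delta$ is $\Delta/\chi(\Delta)$ and the Hessian is at most $I/\chi(\Delta)$. So by It\^o's formula the drift of $\chi(\Delta)$ is at most
\[
\frac{\langle\Delta,\alpha-b(s,X)\rangle_{-1}+\frac12\|\beta-\sigma(X)\|_{-1}^2}{\chi(\Delta)}
\le c\,\chi(\Delta)+\|\alpha-b(s,Z)\|_{-1}+\eps^{-1}\|\beta-\sigma(Z)\|_{-1}^2 .
\]
Here we added and subtracted $b(s,Z)$ and $\sigma(Z)$, and used \eqref{eq:mono} and $\chi(\Delta)\ge\max(\eps,\|\Delta\|_{-1})$. Now $k'=-(c+1)k$ and $k\chi(\Delta)\ge f(s,Z)-f(s,X)$. Hence the drift of $k\chi(\Delta)$ is at most $f(s,X)+\ell(s,Z)$. The stochastic integral has a bounded integrand. Taking expectations and using \eqref{eq:Markov} to cancel $f(s,X)$, we find
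\[
\E\big[U(t+\theta,X(t+\theta))+k(t+\theta)\chi(\Delta(t+\theta))\big]\le U(t,y)+k(t)\chi(z-y)+\E\int_t^{t+\theta}\ell(s,Z(s))\,\dd s.
\]
The left-hand side is at least $\E\,u(t+\theta,Z(t+\theta))$. Since $Z$ does not depend on $y$, the infimum over $y$ gives \eqref{eq:const}.

\textbf{Step 3: Mollification.} Let $\rho_N$ be a smooth probability density on $\R\times H_N$ with compact support in $\{(s,y):0<s<1/N,\ \|y\|<1/N\}$. Extend $u$ and $\ell$ by zero for $t\notin[-1,\tau]$. With $*$ denoting convolution on $\R\times H_N$, set
\[
\varphi_N(t,x)=(u*\rho_N)(t,P_Nx).
\]
These functions are cylindrical, and they inherit the bound and the Lipschitz constant of $u$.

Fix $(t,x)\in[0,\tau]\times H$ and choose $\alpha=P_Nb(t,x)$ and $\beta=P_N\sigma(x)$, so that $Y_s\in H_N$. Averaging translates of \eqref{eq:const} shows that, for small $\theta$, it holds at $(t,P_Nx)$ with $u*\rho_N$ and $\ell*\rho_N$ in place of $u$ and $\ell$. The first of these functions is in $C_b^\infty$, and the second is continuous with linear growth. We divide by $\theta$ and let $\theta\to0$ to obtain
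\[
\partial_t\varphi_N(t,x)+\langle\alpha,D\varphi_N(t,x)\rangle+\tfrac12\Tr[\beta\beta^*D^2\varphi_N(t,x)]\le(\ell*\rho_N)(t,P_Nx).
\]
The left-hand side is exactly $\mathcal K\varphi_N(t,x)$. Indeed, $D\varphi_N\in H_N$ and $D^2\varphi_N=P_ND^2\varphi_NP_N$, and \eqref{eq:A} gives $\langle P_NAx,p\rangle=\langle x,A^*p\rangle$ for $p\in H_N$. In view of \eqref{eq:sandwich}, both inequalities in \eqref{eq:key} therefore hold with
\begin{align*}
r_N(t,x)=\int_{\R\times H_N}\Big[&\kappa\|P_Nb(t,x)-b(s,z)\|_{-1}+\kappa\eps^{-1}\|P_N\sigma(x)-\sigma(z)\|_{-1}^2\\
&+|f(t,x)-f(s,z)|+|U(t,x)-U(s,z)|\Big]\rho_N(t-s,P_Nx-z)\,\dd s\,\dd z .
\end{align*}
Since $b$ grows at most linearly and $\sigma,f,U$ are bounded, $r_N\le C_\eps(1+\|x\|)$. In the integral, $|s-t|<1/N$ and $\|z-P_Nx\|<1/N$. The functions $b,\sigma,f,U$ are continuous, and $P_N\to I$ uniformly on compact subsets of $H$, of $H_{-1}$ and of $L_2(\Xi,H_{-1})$. Hence $r_N\to0$ uniformly on compact sets.
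\end{proof}

\begin{theorem}\label{th:FP}
The curve $t\mapsto\mathcal L(X^{0,\xi_0}(t))$ is the only weak solution of \eqref{eq:LFP}.
\end{theorem}

\begin{proof}
Let $m$ be a weak solution, $\tau\in(0,T]$ and $g$ admissible. Insert the functions of Lemma \ref{lem:key}, with $f=0$, into \eqref{eq:weak}:
\[
\int_H\varphi_N(\tau,x)\,m(\tau,\dd x)-\int_H\varphi_N(0,x)\,m_0(\dd x)\le\int_0^\tau\!\!\int_Hr_N(s,x)\,m(s,\dd x)\dd s.
\]
The right-hand side tends to $0$ by dominated convergence. By \eqref{eq:key} and Fatou's lemma,
\[
\int_Hg(x)\,m(\tau,\dd x)\le\int_HU(0,x)\,m_0(\dd x)+2\kappa\eps=\E\,g(X^{0,\xi_0}(\tau))+2\kappa\eps.
\]
Letting $\eps\to0$ and replacing $g$ by $-g$ gives $\int_Hg\,\dd m(\tau)=\E\,g(X^{0,\xi_0}(\tau))$. The admissible functions $\cos\langle x,p\rangle$ and $\sin\langle x,p\rangle$, $p\in\bigcup_NH_N$, determine a measure on $H$.
\end{proof}

\begin{remark}
This proof uses only (A1), (A4) and cylindrical test functions. It identifies $m(\tau)$ with $\int_H\mathcal L(X^{0,x}(\tau))\,m_0(\dd x)$ without using any moment of $m_0$. Thus it contains \cite[Theorem 3.9]{SW}.
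\end{remark}

\subsection{A Representation Formula for the HJB Equation}

The same supersolutions give the identity that It\^o's formula would give if $v^m$ were in $\mathcal D_T$. The drift $w$ in \eqref{eq:SDE} is still an arbitrary admissible function, unrelated to $m$.

\begin{proposition}\label{prop:rep}
For all $m\in S$ and $(t,x)\in[0,T]\times H$,
\begin{equation}\label{eq:rep}
v^m(t,x)=\E\Big[G(X^{t,x}(T),m(T))+\int_t^T\big(\langle w,Dv^m\rangle-h^m\big)(s,X^{t,x}(s))\,\dd s\Big].
\end{equation}
\end{proposition}

\begin{proof}
Write $v=v^m$. The functions $f=\langle w,Dv\rangle-h^m$ and $g=G(\cdot,m(T))$ are admissible by Lemma \ref{lem:grad} and (A5). We must show that $v=U$, where $U$ is given by \eqref{eq:U} with $\tau=T$. Fix a sign and $\eps>0$, and let $\varphi_N,r_N$ be given by Lemma \ref{lem:key} for the data $(\pm f,\pm g)$. For $\delta\in(0,1)$, the function
\[
\Phi_N=\pm v-\varphi_N-\delta\|x\|^2-\eps/t
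\]
is weakly sequentially upper semicontinuous on $(0,T]\times H$, and it tends to $-\infty$ as $t\to0$ or $\|x\|\to\infty$. So it attains its maximum at some $(t_N,x_N)$. At this point
\begin{equation}\label{eq:foc}
2\delta x_N=\pm Dv-D\varphi_N\in\Gamma_{M+\kappa}.
\end{equation}
For fixed $\delta$ the points $x_N$ thus stay in a compact subset of $H$, and $r_N(t_N,x_N)\to0$. Comparison with the point $(t_N,0)$ shows that $\delta\|x_N\|^2$ is bounded independently of $\delta$ and $N$.

If $t_N<T$, then \eqref{eq:visc} applies. By \eqref{eq:foc}, its right-hand side is $\pm h^m=\langle w,D\varphi_N+2\delta x_N\rangle\mp f$. Therefore, at $(t_N,x_N)$,
\[
\eps T^{-2}\le\mathcal K\varphi_N\pm f+\delta\|\sigma\|_\infty^2+2\delta\|w\|_\infty\|x_N\|\le r_N(t_N,x_N)+C\sqrt\delta,
\]
with $C$ independent of $\delta$ and $N$. For $C\sqrt\delta<\eps T^{-2}$ and large $N$ this is impossible, so $t_N=T$. Since $v(T,\cdot)=U(T,\cdot)$, it follows that $\max\Phi_N\le\kappa\eps+r_N(T,x_N)$. Letting $N\to\infty$ and using \eqref{eq:key} once more, we get
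\[
\pm(v-U)(t,x)\le2\kappa\eps+\delta\|x\|^2+\eps/t,\qquad(t,x)\in(0,T]\times H.
\]
Let $\delta\to0$ and then $\eps\to0$. The two signs give $v=U$ for $t>0$, and continuity gives it for $t=0$.
\end{proof}

\section{The MFG System: Existence}\label{sec:existence}

We use the notion of solution of \cite[Definition 4.1]{SW}.

\begin{definition}
Let $v:[0,T]\times H\to\R$ and $m:[0,T]\to\mathcal P_1(H)$. We say that $(v,m)$ solves \eqref{HJB}--\eqref{FP} if
\begin{enumerate}[label=(\roman*)]
\item $v$ is a viscosity solution of \eqref{HJB}, and $v(t,\cdot)\in C^{1,1}_b(H_{-1})$ for each $t$;
\item $w(t,x)=\Ham_p(x,Dv(t,x),m(t))$ is admissible, and $m$ is a weak solution of \eqref{eq:LFP} with this $w$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:existence}
Under Assumption \ref{ass:main}, the system \eqref{HJB}--\eqref{FP} has a solution for every $m_0\in\mathcal P_2(H)$.
\end{theorem}

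\begin{proof}
For $m\in S$, let $\Psi(m)$ be the curve of laws of $X^{0,\xi_0}$ for the choice $w=w^m$. If $\Psi(m)=m$, then $(v^m,m)$ is a solution by Lemmas \ref{lem:grad}(ii) and \ref{lem:SDE}(iii). We check the hypotheses of Schauder's theorem.

\textbf{Step 1: Compactness.} By Lemmas \ref{lem:grad}(ii) and \ref{lem:SDE}(i), there is $C_0$ such that $\Psi$ maps $S$ into
\[
\mathcal C=\Big\{m\in S:\ \int_H\|x\|^2m(t,\dd x)\le C_0,\quad\dist(m(t),m(s))\le C_0|t-s|^{1/2}\ \text{ for all }s,t\Big\}.
\]
Extended by $+\infty$ outside $H$, the function $\|x\|^2$ has compact sublevel sets in $H_{-1}$. So the probability measures on $H_{-1}$ with $\int\|x\|^2\dd\mu\le C_0$ are carried by $H$ and form a tight, weakly closed set. Their second moments are bounded, so this set is compact for $\dist$ \cite[Theorem 6.9]{Vil}. By Kantorovich--Rubinstein duality, $\dist(\mu,\nu)=\|\mu-\nu\|_E$, where $E$ is the dual of the space of Lipschitz functions on $H_{-1}$ vanishing at $0$. Thus $\mathcal C$ is a nonempty convex subset of the Banach space $C([0,T];E)$, and it is compact by the Arzel\`a--Ascoli theorem.

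\textbf{Step 2: Continuity.} Let $m_k\to m$ in $\mathcal C$, and write $v_k=v^{m_k}$ and $v=v^m$. The function
\[
\tilde w_k(t,x)=\int_0^1\Ham_p\big(x,\theta Dv_k(t,x)+(1-\theta)Dv(t,x),m_k(t)\big)\,\dd\theta
\]
is admissible, is bounded uniformly in $k$, and satisfies $\langle\tilde w_k,Dv_k-Dv\rangle=h^{m_k}-\Ham(x,Dv,m_k(t))$. Fix $(t,x)$ and let $X_k$ be the process $X^{t,x}$ for $w=\tilde w_k$. Apply \eqref{eq:rep} with this $w$ to both $v_k$ and $v$, and subtract. By (A2),
\[
|v_k(t,x)-v(t,x)|\le\E\big|G(X_k(T),m_k(T))-G(X_k(T),m(T))\big|+C\sup_s\dist(m_k(s),m(s)).
\]
By (A5), $G$ is bounded and $G(\cdot,m_k(T))\to G(\cdot,m(T))$ uniformly on balls of $H$. Since $\sup_k\E\|X_k(T)\|^2<\infty$, the right-hand side tends to $0$. Hence $v_k\to v$ pointwise. By Lemma \ref{lem:grad} and (A3), $w^{m_k}\to w^m$ pointwise, with uniform bounds and Lipschitz constants. Now use Lemma \ref{lem:SDE}(ii) with $w=w^{m_k}$, $w'=w^m$ and $\xi=\xi'=\xi_0$. Dominated convergence gives $\Psi(m_k)\to\Psi(m)$ in $\mathcal C$.
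\end{proof}

\section{The MFG System: Uniqueness}\label{sec:uniqueness}

The monotonicity hypotheses are those of \cite[Assumption 5.1]{SW}. For a function $F$ on $H\times\mathcal P_1(H)$ we write
\[
I_F(\mu,\nu)=\int_H[F(x,\mu)-F(x,\nu)]\,(\mu-\nu)(\dd x).
\]

\begin{assumption}\label{ass:mono}
\begin{enumerate}[label=(\roman*)]
\item $\Ham(x,p,\mu)=\Ham^0(x,p)-F(x,\mu)$ with $\Ham^0$ and $F$ continuous.
\item $\Ham^0$ is convex in $p$, that is, $R(x,p,q):=\Ham^0(x,p)-\Ham^0(x,q)-\langle\Ham^0_p(x,q),p-q\rangle\ge0$.
\item $I_F\ge0$ and $I_G\ge0$.
\item At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $I_F(\mu,\nu)=0$ implies $\mu=\nu$;
\item $I_F(\mu,\nu)=0$ implies $F(\cdot,\mu)=F(\cdot,\nu)$, and $I_G(\mu,\nu)=0$ implies $G(\cdot,\mu)=G(\cdot,\nu)$;
\item $R(x,p,q)=0$ implies $\Ham^0_p(x,p)=\Ham^0_p(x,q)$.
\end{enumerate}
\end{enumerate}
\end{assumption}

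\begin{theorem}\label{th:uniqueness}
Under Assumptions \ref{ass:main} and \ref{ass:mono}, the system \eqref{HJB}--\eqref{FP} has exactly one solution for every $m_0\in\mathcal P_2(H)$.
\end{theorem}

\begin{proof}
Theorem \ref{th:existence} provides a solution. Let $(v_1,m_1)$ and $(v_2,m_2)$ be solutions, and put $w_i=\Ham^0_p(x,Dv_i)$ and $\bar v=v_1-v_2$. By Theorem \ref{th:FP}, $m_i$ is the curve of laws of $X^{0,\xi_0}$ for $w=w_i$. In particular $m_i\in S$, and so $v_i=v^{m_i}$. Apply \eqref{eq:rep} with $w=w_i$ to $v_1$ and to $v_2$, subtract, and integrate against $m_0$. For $i=1,2$ this gives
\[
\int_H\bar v(0,\cdot)\,\dd m_0=\int_H\bar v(T,\cdot)\,\dd m_i(T)+\int_0^T\!\!\int_H\big[\langle w_i,D\bar v\rangle-h^{m_1}+h^{m_2}\big]\,\dd m_i(t)\,\dd t.
\]
Let $\bar F(t,x)=F(x,m_1(t))-F(x,m_2(t))$, which is bounded and continuous by (A2). The bracket equals $\bar F+R(x,Dv_2,Dv_1)$ for $i=1$, and $\bar F-R(x,Dv_1,Dv_2)$ for $i=2$. The difference of the two identities is therefore
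\begin{align*}
0={}&I_G(m_1(T),m_2(T))+\int_0^TI_F(m_1(t),m_2(t))\,\dd t\\
&+\int_0^T\!\!\int_HR(x,Dv_2,Dv_1)\,\dd m_1(t)\,\dd t+\int_0^T\!\!\int_HR(x,Dv_1,Dv_2)\,\dd m_2(t)\,\dd t.
\end{align*}
Each of the four terms is nonnegative, so each vanishes. It suffices to deduce $m_1=m_2$, because $v_i=v^{m_i}$.
\begin{itemize}
\item In case (a), $m_1(t)=m_2(t)$ for almost every $t$, and for every $t$ by continuity.
\item In case (b), $\bar F(t,\cdot)=0$ for almost every $t$, hence for every $t$, and $G(\cdot,m_1(T))=G(\cdot,m_2(T))$. So $v_1$ and $v_2$ solve the same HJB equation and coincide. Then $w_1=w_2$, and Theorem \ref{th:FP} gives $m_1=m_2$.
\item In case (c), $w_1=w_2$ almost everywhere for the measure $m_2(t,\dd x)\dd t$. So $m_2$ is a weak solution of \eqref{eq:LFP} with $w=w_1$, and Theorem \ref{th:FP} gives $m_2=m_1$.\qedhere
\end{itemize}
\end{proof}

\end{document}
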